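# Optimal subquadratic approximation of bichromatic min-diameter and min-eccentricities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The min-distance between two vertices of a directed graph is the smaller of the two directed distances between them. We give a 3-approximation of the bichromatic min-diameter of a weighted digraph in Õ(m^{7/4}) time. No constant factor was previously known in truly subquadratic time, and the factor 3 is optimal under the Orthogonal Vectors hypothesis. We also approximate all min-eccentricities within 2+ε in Õ(m√n) time, which matches the conditional lower bound of 2 for min-radius and min-diameter, and within 3+ε in Õ(m) time. The algorithms build on Kirkpatrick's classification of vertices into types.

## 1. Introduction

Let G be a digraph with n vertices, m edges and integer weights in [0,W], where W = n^{O(1)}. Define

d_min(u,v) = min{d(u,v), d(v,u)} and ecc(u) = max_v d_min(u,v).

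The *min-radius* and *min-diameter* are the smallest and largest values of ecc. If every vertex is coloured red or blue, the *bichromatic min-diameter* is the largest min-distance between a red and a blue vertex.

All these quantities can be computed in Õ(mn) time. Abboud, Vassilevska Williams and Wang [1] introduced min-distance while asking which approximation factors for radius and diameter are possible in *truly subquadratic* time, meaning O(m^{2−δ}) for some δ>0.

### Previous results

**Bichromatic min-diameter.** Berger, Kaufmann and Vassilevska Williams [2] showed that no factor below 3 is achievable in truly subquadratic time, under the Orthogonal Vectors (OV) hypothesis and hence under SETH. They gave an almost-2-approximation for acyclic graphs, but for general graphs only a test for finiteness. They asked whether the Õ(m√n)-time 3-approximation for min-diameter extends to this problem, since that would give a tight result.

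**Min-radius, min-diameter and min-eccentricities.** In truly subquadratic time, factors below 2 are ruled out for min-radius under the Hitting Set conjecture [1], and for min-diameter under OV [1,2]. The best upper bounds were the following.

- Dalirrooyfard et al. [3] obtained, in Õ(m√n) time, factor 3 for min-diameter, 3+ε for min-radius, and 5+ε for all min-eccentricities (3+ε in unweighted graphs).
- Chechik and Zhang [4] obtained constant factors for all three problems in Õ(m) time, including factor 4 for min-diameter and min-radius.
- Kirkpatrick [5] obtained factor 3 for min-diameter in Õ(m) time.

Factors below 3 were known only for acyclic graphs [1,2,6].

### New results

An α-approximation of x is a number in [x, αx]. Our algorithms are always correct, and the time bounds hold in expectation.

**Theorem 1.** The bichromatic min-diameter can be 3-approximated in time Õ(mn^{3/4} + m^{4/3}n^{1/3}), which is Õ(m^{7/4}).

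**Theorem 2.** For 0<ε≤1, all min-eccentricities, and hence the min-radius and min-diameter, can be (2+ε)-approximated in time Õ(m√n/ε²).

**Theorem 3.** For 0<ε≤1, all min-eccentricities, and hence the min-radius, can be (3+ε)-approximated in time Õ(m/ε²).

Under the hypotheses above, Theorems 1 and 2 determine the subquadratic approximation threshold of all four problems.

| Problem | Previous factor | New factor | Hard below |
|---|---|---|---|
| Bichromatic min-diameter | no constant known | 3 | 3 |
| Min-diameter | 3 | 2+ε | 2 |
| Min-radius | 3+ε | 2+ε | 2 |
| All min-eccentricities | 5+ε | 2+ε | 2 |

Theorem 1 gives the tight factor sought in [2], though not the running time Õ(m√n) suggested there. Theorem 3 answers the min-radius question of [5] up to ε. We do not know whether ε can be removed from Theorems 2 and 3.

### Ideas and credit

The key observation of [5] is that the two ends of a far pair look alike from any vertex close to both. Such a vertex lies either before both ends or after both, and this *type* is constant around a cycle of short paths.

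We prove a two-coloured form of this cycle principle (Lemma 4) and use it to confine every far pair to a short interval of a linear order. For Theorem 2 we use types to prune searches. If a search from s is cut off because of a sampled vertex, then every target of the same type as s that the search misses is close to that vertex in both directions, and so needs no checking.

We also use the tournament of [3], clusters in the style of Thorup and Zwick [7], the sample-free ball technique of [8,9], and the halving argument from directed girth algorithms [10,11]. The only result used as a black box is a data structure of [12], needed for Theorem 3 alone.

## 2. Notation

We discard loops and redundant parallel edges, and replace m by max{m,n}, so that n ≤ m ≤ n². We assume that n exceeds a suitable constant, and put L = ⌈20 log₂ n⌉. We write deg(U) for the sum of the in- and out-degrees of the vertices in U.

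For distinct u and v, write **u→v** if d(u,v)<d(v,u), breaking ties by a fixed order of the vertices. This defines a tournament, and u→v implies d(u,v)=d_min(u,v). Arrows and the word *arc* always refer to this tournament, while *edges* belong to G.

The *type* of v with respect to a is the direction of the arc between them.

## 3. Bichromatic min-diameter

Let D be the bichromatic min-diameter, and fix an integer R≥0. A red–blue pair is *bad* if its min-distance exceeds 3R. We design a test that rejects only if D>R, and accepts only if there is no bad pair.

Such a test suffices. If it rejects R=nW, then D=∞. Otherwise, binary search finds an accepted R such that R=0 or R−1 was rejected. Then R≤D≤3R, and we output 3R.

To *probe* v is to compute all distances to and from v, and to reject if some vertex of the other colour is at min-distance more than R from v. From now on we assume that no probe rejects. Then a probed vertex is in no bad pair, and:

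> **(1)** If u→v, the two vertices have different colours, and one of them has been probed, then d(u,v)≤R.

**Lemma 4.** Suppose that v→u₁→u₂→u₃→v alternates in colour and that u₁,u₂,u₃ have been probed. Then v is in no bad pair.

*Proof.* Let t have the colour opposite to that of v and u₂. Either v→u₁→u₂→t or t→u₂→u₃→v. By (1), d_min(v,t)≤3R. ∎

### 3.1 Ordering the vertices

Put

σ = max{n^{3/4}, (mn)^{1/3}} and B = mn/σ².

Then σ≤n and 1≤B≤σ. Put each vertex v into a set A independently with probability min{1, Lσ(1/n+deg(v)/m)}. Probe all members of A, which we call *samples*. Their expected number is at most 3Lσ.

The *signature* of a blue vertex t is the set of red samples a with t→a. Group the blue vertices into classes by signature. Number the classes 1,2,… in order of non-increasing signature size, and let the *rank* r(t) be the number of the class of t.

If r(t)<r(t′), the signature of t is not contained in that of t′. Hence:

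> **(2)** If r(t)<r(t′), then t→a→t′ for some red sample a. In particular, d(t,t′)≤2R.

Let Y₁,…,Y_h be the classes that contain a sample, with ranks ρ₁<…<ρ_h. Choose a sample b_i∈Y_i for each i. Put ρ₀=0 and ρ_{h+1}=∞. For 0≤i≤h, define

- X_i = {red s : b_j→s for all j≤i, and s→b_j for all j>i},
- Z_i = {blue t : ρ_i ≤ r(t) ≤ ρ_{i+1}}.

The sets X_i are disjoint, and each blue vertex lies in at most two of the sets Z_i.

**Lemma 5.** Every bad pair belongs to X_i×Z_i for some i.

*Proof.* Let (s,t) be bad, with s red. If s is in no X_i, then s→b_j and b_k→s for some j<k. By (2) there is a cycle s→b_j→a→b_k→s, contradicting Lemma 4. So s∈X_i for some i.

If r(t)>ρ_{i+1}, then d(s,t) ≤ d(s,b_{i+1})+d(b_{i+1},t) ≤ 3R. If r(t)<ρ_i, then d(t,s) ≤ d(t,b_i)+d(b_i,s) ≤ 3R. Therefore t∈Z_i. ∎

Reversing all edges, all arcs and the order of the classes preserves (1), (2) and the collection of pairs (X_i,Z_i). We call this operation *mirroring*.

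Call a vertex set U *light* if |U|≤n/σ and deg(U)≤m/σ.

**Lemma 6.** With probability at least 1−n^{−10}, each of the following sets, and each of their mirror images, is light or contains a sample:

- **(a)** {red x : t→x→b}, for blue t and b;
- **(b)** {red x : x→b and d(s,x)≤cR}, for red s, blue b and c∈{1,2};
- **(c)** the set of blue vertices whose rank lies in a given interval, and its intersection with {y : d(z,y)≤R} or with {y : d(y,z)≤R}, for any vertex z.

*Proof.* A fixed set that is not light misses A with probability at most e^{−L}. The sets in (a) and (b) do not depend on A. The sets in (c) consist of blue vertices and depend only on the red samples, which are independent of the blue samples. Condition on the red samples for (c), and take a union bound over O(n³) sets. ∎

We assume this event when bounding the running time. Correctness does not depend on it.

### 3.2 Reducing to few red vertices in each X_i

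We now *mark* at most 2B vertices of each X_i, in such a way that the red end of every bad pair is marked.

If |X_i|≤B, mark all of X_i. Otherwise, first probe every blue vertex whose rank is strictly between ρ_i and ρ_{i+1}. These vertices include no sample, so they form a light set.

It remains to treat X_i×Y_{i+1} if i<h, and X_i×Y_i if i>0. We describe the first case. The second is its mirror image.

Write Y=Y_{i+1} and b=b_{i+1}. For s∈X_i, let

N(s) = {red x : x→b and d(s,x)≤2R}.

Note that s∈N(s). Suppose that N(s) contains a sample a. Every t∈Y has the same signature as b, so a→t and d(s,t)≤3R. Thus only the set

X′ = {s∈X_i : N(s) contains no sample}

matters. It can be computed from the distances to the samples.

If |X′|≤B, mark X′. Otherwise choose s₀∈X′ uniformly at random, and probe

- all of N(s₀),
- all out-neighbours of N(s₀) in G, and
- all of F = {t∈Y : t→s₀}.

**Lemma 7.** If these probes do not reject, then X_i×Y contains no bad pair.

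*Proof.* Suppose that (s,t)∈X_i×Y is bad. Neither end has been probed, so s∉N(s₀) and t∉F. Thus s₀→t, and d(s₀,t)≤R because s₀ was probed. Also d(b,t)>2R, because d(s,b)≤R.

On a shortest path from s₀ to t, take an edge (x,y) with x red and y blue. If b→x, then d(b,t)≤2R, which is false. So x→b. Hence x∈N(s₀), and y was probed.

If s→y, then d(s,t) ≤ R+d(y,t) ≤ 2R, a contradiction. If y→s, then d(s₀,s) ≤ d(s₀,y)+R ≤ 2R. Since s→b, this puts s in N(s₀), again a contradiction. ∎

**Number of probes.** At most n/B indices i have |X_i|>B. By Lemma 6(b), N(s₀) is light. So each such index needs O(m/σ) probes, apart from those in F.

For t∈Y, the set {red x : t→x→b} contains no sample, because t and b have the same signature. By Lemma 6(a) it has at most n/σ members. Hence E|F| ≤ |Y|·n/(σB).

Summing over i, the expected number of probes is O(nm/(Bσ)) = O(σ).

### 3.3 Checking the marked vertices

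For each marked s∈X_i, the procedure below *confirms* some vertices t∈Z_i. It has two properties.

- **Soundness.** If t is confirmed, then (s,t) is not bad.
- **Completeness.** If d(s,t)≤R, then t is confirmed.

We also run its mirror image, which confirms every t∈Z_i with d(t,s)≤R. We reject if, for some marked s∈X_i, some t∈Z_i is confirmed by neither run. Otherwise we accept. By completeness, rejection implies D>R. By soundness, Lemma 5 and Section 3.2, acceptance implies that there is no bad pair.

**Preprocessing.** For any vertex z, let β₁(z) be the largest rank of a blue sample b with d(b,z)≤R. Define β₂(z) in the same way with 2R. Either value is 0 if there is no such sample.

For each blue y with β₁(y)<r(y), run Dijkstra's algorithm from y up to radius R in the subgraph induced by {z : β₁(z)<r(y)}. Let Λ(z) be the set of vertices y whose search reaches z. Then

Λ(z) ⊆ {blue y : d(y,z)≤R and r(y)>β₁(z)}.

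The right-hand side contains no sample, so |Λ(z)|≤n/σ by Lemma 6(c). Each edge is therefore scanned at most n/σ times, and these searches take Õ(mn/σ) time in total.

Extend ranks to red vertices x by letting r(x) be the largest ρ_j with b_j→x, or 0 if there is none. By (1), r(x)≤β₁(x).

Relative to an index i, call a vertex z *early* if r(z)<ρ_i, *late* if r(z)>ρ_{i+1}, and *local* otherwise. Each vertex is local for at most two indices.

**Procedure for a marked s∈X_i.**

1. If i≥1, look for a sample a with d(s,a)≤R that is either blue and early, or red with a→b_i. If there is one, confirm all of Z_i and stop.
2. Run Dijkstra's algorithm from s up to radius R, without scanning the edges that leave late vertices. Let Φ be the set of vertices reached, including late ones.
3. Confirm t∈Z_i if t∈Φ, or Λ(t)∩Φ≠∅, or β₂(t)>ρ_{i+1}.

*Proof of soundness.* Consider Step 1 and a vertex t∈Z_i. There are three cases.

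- If a is blue, then r(a)<r(t), and (2) gives d(s,t)≤3R.
- If a is red and a→t, then d(s,t)≤2R.
- If a is red and t→a, then t and b_i have different signatures, so r(t)>ρ_i. By (2) there is a cycle t→a→b_i→a′→t with a′ a red sample, and Lemma 4 applies.

In Step 3, each of the first two conditions gives d(s,t)≤2R. Under the third, there is a blue sample b with r(b)>ρ_{i+1} and d(b,t)≤2R. If s→b, then d(s,t)≤3R. Otherwise (2) gives a cycle s→b_{i+1}→a→b→s, and Lemma 4 applies. ∎

*Proof of completeness.* Let P be a path from s to t of length at most R. We may assume that Step 1 did not apply and that β₂(t)≤ρ_{i+1}. Every z on P has d(z,t)≤R, so

β₁(z) ≤ β₂(t) ≤ ρ_{i+1}.

In particular, no red vertex of P is late. If P has no late vertex, then t∈Φ. Otherwise, the first late vertex y of P is blue and belongs to Φ. Since r(y)>ρ_{i+1}≥β₁(z) for all z on P, the preprocessing search from y reaches t. Thus y∈Λ(t)∩Φ. ∎

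### 3.4 Running time

The probes take Õ(mσ) expected time. Signatures, ranks, the sets X_i and X′, the values β₁ and β₂, and all executions of Step 1 take Õ(nσ) expected time.

Suppose that Step 2 is reached. If i=0, there are no early vertices. If i≥1, every early red vertex x satisfies x→b_i. Since Step 1 did not apply, Lemma 6(b,c) shows that the early vertices within distance R of s have total degree at most 2m/σ. Each vertex is scanned as a local vertex by at most 4B marked sources. So all executions of Step 2 cost Õ(nm/σ+mB).

In Step 3 we scan Λ(t) for each t∈Z_i. This costs Õ(Σ_i B·|Z_i|·n/σ) = Õ(n²B/σ) in total.

Now nm/σ≤mσ and mB≤mσ. Also n²B/σ = mn³/σ³ ≤ mσ, because σ⁴≥n³. If the event of Lemma 6 fails, the test still takes Õ(n⁴) time, which contributes negligibly to the expectation.

The test therefore takes Õ(mσ) expected time. This proves Theorem 1. ∎

## 4. All min-eccentricities within 2+ε

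### 4.1 A framework for Theorems 2 and 3

We may assume ε≥1/n, since otherwise we can compute all distances exactly. An *α-test* at threshold R>0 returns a set S with

{v : ecc(v)≤R} ⊆ S ⊆ {v : ecc(v)≤αR}.

One test at R=1/(2α) identifies the vertices of eccentricity 0. Then run tests at R=1, (1+ε), (1+ε)², …, up to the first value that is at least nW. For every other vertex, output αR for the least R whose test returns it, or ∞ if there is none. This is an α(1+ε)-approximation using Õ(1/ε) tests.

After rescaling ε, it therefore suffices to give a (2+ε)-test in Õ(m√n/ε) time and a (3+O(ε))-test in Õ(m/ε) time.

Both tests maintain a set S of *candidates* and a set T of *pending targets*. Initially both sets contain all vertices. The invariants are:

- **(I1)** Every vertex with ecc≤R belongs to S.
- **(I2)** If s∈S and t∉T, then d_min(s,t)≤αR.

A *round* deletes some candidates, *postpones* some targets, and then replaces T by the set of postponed targets. Each round will preserve both invariants and, with probability at least 1/2, postpone at most |T|/2 targets. We return S when S or T is empty, which takes O(log n) rounds in expectation.

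### 4.2 Guards

In this section, σ=⌈√n⌉. Let a₁,…,a_σ be independent uniform samples from a vertex set S₀, and let Z⊆S₀ be fixed.

Build a set Q of *guards* for Z as follows. Start with Q empty. A *survivor* is a vertex s∈Z such that q→s for all q∈Q. Scan the samples in order, and add each one to Q if it is currently a survivor.

**Lemma 8.** With probability at least 1−2n^{−19}, we end with at most L guards and at most K=8Ln/σ survivors.

*Proof.* Each new guard is uniform among the current survivors. A tournament on k vertices has average out-degree (k−1)/2, so each guard at least halves the expected number of survivors. Imagine continuing with an infinite sequence of samples. The probability that a survivor remains after L guards is at most n2^{−L}. This proves the bound on |Q|.

For the second bound we may assume K<n. While more than K survivors remain, each sample becomes a guard with conditional probability at least K/n. So the probability of ending with more than K survivors and at most L guards is at most Pr[Bin(σ,K/n)≤L]. This binomial has mean 8L, and a Chernoff bound gives at most e^{−L}. ∎

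### 4.3 One round

Here, *probing* v means computing all distances to and from v, deleting every candidate at min-distance more than R from v, and deleting v from S if ecc(v)>R. This preserves (I1).

**Step 1.** Probe 2σL independent uniform members of T. Let S₀ be the remaining candidate set, and stop if it is empty.

**Step 2.** Draw a₁,…,a_σ independently and uniformly from S₀. Probe them, and let A be the set they form. Postpone every target at min-distance more than R from some a∈A.

Call a target t that is not postponed *central* if, for some a∈A, both d(a,t) and d(t,a) are at most (1+ε)R. Otherwise call it *live*. No member of A is live. The *signature* of a vertex outside A is the list of its types with respect to all members of A.

**Step 3.** For every vertex x and every j∈{0,…,⌈1/ε⌉}, use a₁,…,a_σ to build guards Q(x,j) for

Z(x,j) = {s∈S₀ : d(s,x) ≤ jεR}.

This needs only the distances already computed. The sets Z(x,j) are never listed.

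**Step 4.** From each s∈S∖A, run Dijkstra's algorithm up to radius R with the following change. When x is extracted with label ℓ, record x as *found*, but scan its outgoing edges only if q→s for every q∈Q(x,⌈ℓ/(εR)⌉).

Repeat Steps 3 and 4 with all edges and arcs reversed.

**Step 5.** Delete s∈S∖A if some live target with the same signature as s was found by neither of its two searches. This is checked by counting the distinct live targets of that signature that were found.

### 4.4 Analysis

**Invariant (I2).** A remaining candidate in A has eccentricity at most R. Let s be any other remaining candidate, and let t be a target that was not postponed. Both are within min-distance R of every a∈A.

- If t is central, a path through the corresponding sample gives d_min(s,t)≤(2+ε)R.
- If t is live and the signatures differ, then s→a→t or t→a→s for some a∈A. So d_min(s,t)≤2R.
- Otherwise t was found, and d_min(s,t)≤R.

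**Invariant (I1).** By the next lemma and its reversed version, Step 5 never deletes a vertex of eccentricity at most R.

**Lemma 9.** Let s∈S∖A, and let t be a live target with the same signature. If d(s,t)≤R, then the forward search from s finds t.

*Proof.* Suppose not, and follow a shortest path from s to t. Let x be its first vertex whose outgoing edges are not scanned. By induction along the path, x is extracted with its true distance d(s,x) as its label. So there is a guard q with

s→q and d(q,x) ≤ d(s,x)+εR.

It follows that d(q,t) ≤ d(s,t)+εR ≤ (1+ε)R.

Since s and t have the same type with respect to q, we also have t→q. Since t was not postponed, d(t,q)≤R. Thus t is central, a contradiction. ∎

**Progress.** Consider a candidate at min-distance more than R from more than |T|/(2σ) targets. It survives Step 1 with probability at most e^{−L}. So with probability at least 1−ne^{−L} no such candidate survives, and then the σ samples postpone at most |T|/2 targets.

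**Time.** The probes take Õ(mσ) time, and grouping by signature takes Õ(nσ).

Given S₀, the O(n/ε) sets Z(x,j) are fixed. So Lemma 8 holds for all of them, in both directions, with probability at least 1−n^{−10}. On this event, Step 3 takes Õ(nσ/ε) time and each check in Step 4 takes O(L) time.

A source that scans the edges of x is a survivor of Z(x,j) for some j. Hence at most O(K/ε) sources scan each edge, and Steps 4 and 5 take Õ(mn/(σε)) time.

If the event fails, the round takes Õ(n⁴) time, which is negligible in expectation. A round therefore takes Õ(m√n/ε) expected time. This proves Theorem 2. ∎

## 5. All min-eccentricities within 3+ε in near-linear time

Put η=1+ε. We give an α-test with α=3η⁴, in the framework of Section 4.1. It splits the vertices recursively by type, and computes the types for all subproblems at one depth together.

We use the following result of Górkiewicz and Karczmarz [12, Theorem 1.1].

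> In a digraph with weights in {0}∪[1,W] and a source o, one can deterministically and explicitly maintain estimates e(v) with d(o,v) ≤ e(v) ≤ (1+ε)d(o,v), under Δ insertions of edges leaving o. The total time is O(m log(nW) log²n/ε + Δ), where m is the final number of edges.

**Lemma 10.** Suppose we are given distinct vertices p₁,…,p_h, a threshold τ>0, and O(n) queries (v,i). In Õ(m/ε) time we can give each query one of the following answers, in such a way that the answer given is true:

- *shortcut*: d(p_j,v)≤η²τ for some j>i;
- *yes*: d(p_i,v)≤ητ;
- *no*: d(p_i,v)>τ.

*Proof.* Add a source o, and insert zero-weight edges from o to p_h, p_{h−1}, …, p₁ in this order. Let e_i(v) be the estimate of δ_i(v) = min_{j≥i} d(p_j,v) after the edge to p_i is inserted, and put e_{h+1}=δ_{h+1}=∞.

If e_{i+1}(v)≤η²τ, answer *shortcut*. Otherwise δ_{i+1}(v)>ητ. In that case, if e_i(v)≤ητ, then the minimum δ_i(v) is attained at p_i, and we answer *yes*. If e_i(v)>ητ, then δ_i(v)>τ, and we answer *no*. ∎

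We always apply the lemma in both directions. In the reverse direction, *yes* and *no* concern d(v,p_i), and *shortcut* means that d(v,p_j)≤η²τ for some j<i.

### 5.1 One round

Create a *source token* for each vertex of S and a separate *target token* for each vertex of T. Distances between tokens are the distances between their vertices. Deleting a candidate or postponing a target removes its token.

We keep the tokens in an ordered list of disjoint *cells*, starting with a single cell. We maintain two properties.

- **(O)** If u is in an earlier cell than v, then d(u,v)≤2η²R.
- **(P)** If s∈S, and t∈T has not been postponed, then either d_min(s,t)≤3η⁴R or their tokens share a cell.

Before each of the two steps below, we discard every cell that lacks source tokens or lacks target tokens. A *query at τ* uses one pivot token p_i from each cell i, and applies Lemma 10 to the pairs (v,i) with v in cell i.

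Let H=CL for a sufficiently large constant C. Repeat the following two steps H times.

**Filter.** Make 2HL independent queries at R, each using a uniformly random target token of each cell as its pivot. Afterwards, delete every candidate whose source token received *no* in both directions in some query. Remove every other source token that received *shortcut*, keeping its vertex in S.

**Split.** Choose a uniformly random source token p of each cell as its pivot. With these pivots, query at ηR and at η²R. Treat each token v by the first rule that applies.

1. If any answer is *shortcut*, remove the token.
2. If both answers at η²R are *yes*, remove the token.
3. If both answers at ηR are *no*, delete v from S if it is a source token, and postpone v if it is a target token.
4. Otherwise, one direction has answer *yes* at ηR, so its distance is at most η²R. That direction also has answer *yes* at η²R, so the opposite direction has answer *no* there. Put v in the *lower child* if d(v,p)≤η²R<d(p,v), and in the *upper child* if d(p,v)≤η²R<d(v,p).

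Rules 1 and 2 neither delete nor postpone a vertex. Replace each cell by its lower child followed by its upper child.

After H repetitions, postpone every target whose token still shares a cell with a source token.

### 5.2 Analysis

**Correctness.** A candidate is deleted only when it is at min-distance more than R from a pivot, so (I1) holds. Property (O) holds for two new sibling cells because of the path through their pivot, and it is inherited for all other pairs of cells.

For (P), suppose that a token v in cell i receives *shortcut*, say with d(p_j,v)≤η⁴R and j>i. By (O), every token u in cell i satisfies

d(u,v) ≤ d(u,p_j)+d(p_j,v) ≤ 3η⁴R.

The reverse direction is symmetric. So removing v preserves (P).

Now take two tokens of one cell, each treated by rule 2 or rule 4. Unless they enter the same child, a path through the pivot gives them min-distance at most 2η³R. Thus (P) is maintained, and at the end of the round it gives (I2).

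**Depth.** Consider a tournament on k vertices. A vertex with out-degree greater than 7k/8 has in-degree less than k/8−1. Any u such vertices have average in-degree at least (u−1)/2, so there are fewer than k/4 of them. The same holds with the directions exchanged.

Source tokens in the upper child are out-neighbours of p in the tournament, and those in the lower child are in-neighbours. So, with probability at least 1/2, each child has at most 7/8 of its parent's source tokens. By a Chernoff bound and a union bound over tokens, with probability at least 1−1/n no source token remains after H repetitions.

**Progress.** Consider a source token at min-distance more than ηR from more than a 1/(2H) fraction of the target tokens in its cell. With probability at least 1−e^{−L}, one of these targets is a pivot in Filter. The source token cannot receive *yes* in that query, so it is removed or deleted.

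With probability at least 1−nHe^{−L}, this happens to every such token in every repetition. Then each Split postpones at most |T|/(2H) targets. Together with the depth bound, this shows that the round postpones at most |T|/2 targets with probability at least 1/2.

**Time.** A round applies Lemma 10 O(H²L) times, so it takes Õ(m/ε) time. This proves Theorem 3. ∎
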